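\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\R{\mathbb{R}}
\def\lo{{\Lambda^p_u(w)}}
\def\loin{{\Lambda^{p,\infty}_u(w)}}

\begin{document}

\title[The weak-type maximal theorem on weighted Lorentz spaces]
{A short proof of the weak-type maximal theorem on weighted Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 46E30}
\keywords{Weighted Lorentz spaces, maximal operator, self-improvement}

\begin{abstract}
Agora, Antezana and Carro characterized the weights for which the Hardy--Littlewood maximal operator maps $\lo$ into $\loin$, $p>1$, and deduced that the weak and strong types coincide. We give a short, self-contained proof of their theorem. One test function, the Calder\'on--Zygmund decomposition of a set and an induction replace the rearrangement estimates and the separate self-improvement theorem used in the original argument.
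\end{abstract}

\maketitle

\section{Introduction}

\noindent For a measurable function $f$ on $\R^d$, the Hardy--Littlewood maximal function is
$$
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f(y)|\,dy,
$$
where $Q$ runs over the cubes with sides parallel to the axes. When $p>1$, its weak-type and strong-type inequalities are equivalent in two classical settings. On the weighted Lebesgue space $L^p(u)$ both amount to Muckenhoupt's condition $u\in A_p$ \cite{M}. On the Lorentz space $\Lambda^p(w)$ both amount to the condition $w\in B_p$, by the work of Ari\~no and Muckenhoupt \cite{AM} and of Neugebauer \cite{N}.

\medskip

Weighted Lorentz spaces contain both settings. Let $u$ and $w$ be weights, that is, positive locally integrable functions, on $\R^d$ and $[0,\infty)$ respectively. Put
$$
u(E)=\int_Eu(x)\,dx,\qquad W(r)=\int_0^rw(s)\,ds\quad(0\le r\le\infty),\qquad \nu(E)=W(u(E)).
$$
The spaces $\lo$ and $\loin$ are defined by the finiteness of
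$$
\|f\|_\lo^p=\int_0^\infty p\,t^{p-1}\nu(\{|f|>t\})\,dt,
\qquad
\|f\|_\loin^p=\sup_{t>0}t^p\,\nu(\{|f|>t\}).
$$
Carro, Raposo and Soria \cite[Theorem 3.3.5]{CRS} showed that $M$ is bounded on $\lo$ exactly when there are $q\in(0,p)$ and $C>0$ such that
\begin{equation}\label{cond}
\nu\Big(\bigcup_{j=1}^JQ_j\Big)\le C\max_{1\le j\le J}\Big(\frac{|Q_j|}{|S_j|}\Big)^q\,\nu\Big(\bigcup_{j=1}^JS_j\Big)
\end{equation}
for all finite families of cubes $Q_j$ and sets $S_j\subset Q_j$ of positive measure.\footnote{Here $C$ and $q$ do not depend on the families. They must be allowed to depend on the weights: for $w=1$ and $u=1+K\chi_{\{x_1>0\}}$, condition \eqref{cond} forces $C\ge2^{-p}(K+2)$.}
They left open the weak type for $p>1$. It was settled for $d=1$ by Agora, Antezana, Carro and Soria \cite{AACS}, and in all dimensions by Agora, Antezana and Carro. Our purpose is to give a simpler proof of the latter result.

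\begin{theorem}[\cite{AAC}, Theorem 1.2]\label{main}
Let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] $M:\lo\to\loin$ is bounded;
\item[(ii)] condition \eqref{cond} holds for some $q\in(0,p)$ and $C>0$;
\item[(iii)] $M:\lo\to\lo$ is bounded.
\end{enumerate}
\end{theorem}

The difficulty is to extract from (i) an exponent smaller than $p$. Both earlier proofs do so in two stages. In \cite{AAC}, the weak type is tested on $\chi_{\{M\chi_E>\la\}}M\chi_E$. The maximal function of this test function is bounded from below by comparing the rearrangement of $M\chi_{E\cap Q}$ with a Hardy average. This gives the logarithmic gain
$$
\nu(\{M\chi_E>\la\})\lesssim\la^{-p}(1-\log\la)^{1-p}\,\nu(E).
$$
Theorems 3.3.3 and 3.3.5 of \cite{CRS} are then invoked to turn the logarithm into a power. In \cite{AACS}, the first stage rests on a construction particular to the line, and the second on a submultiplicativity lemma.

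\medskip

We truncate the test function from above as well, keeping only $N$ consecutive dyadic levels of $M\chi_E$, with $N$ fixed. The weak type then bounds each level set by the $N$ preceding ones, and induction gives \eqref{cond} directly, with $q=p-1/N$. The second stage disappears, and no rearrangements are needed. We also include a short proof of (ii)$\Rightarrow$(iii), so that nothing from \cite{AAC}, \cite{AACS} or \cite{CRS} is assumed. Beyond basic measure theory, we use only the Lebesgue density theorem.

\medskip

The ingredients have precedents. The gain comes, as in \cite{AAC, AACS, N}, from a test function whose averages grow like the number of its levels while its norm grows like the $p$th root of that number. Lemma \ref{density} is Stein's reverse weak-type inequality \cite{S} for sets, which Lerner and P\'erez \cite{LP} used in this context. Working with a large fixed number of levels is an idea of Keith and Zhong \cite{KZ} for Poincar\'e inequalities, and our induction is close in spirit to Eriksson-Bique's proof \cite{EB} of their theorem. Related ideas are applied to $A_p$ weights in \cite{KLVY}. The proof of (ii)$\Rightarrow$(iii) adapts the usual argument for interpolating restricted weak-type estimates.

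\subsection*{Notation}
We write $X\lesssim Y$ if $X\le cY$ for a constant $c$ depending only on $d$, the exponents and the weights. All sets are measurable. Cubes are taken to be open, which affects neither $M$ nor \eqref{cond}. As in \cite{AAC}, we make the standing assumption $w\in\Delta_2$, which means that $\lo$ is quasi-normed. We write it as
\begin{equation}\label{doubling}
W(sr)\lesssim s^\gamma\,W(r)\qquad(s\ge1,\ 0\le r\le\infty),
\end{equation}
for some $\gamma>0$. It is used only for (ii)$\Rightarrow$(iii).

\section{Proof of the main result}

\noindent Given $E\subset\R^d$, consider the increasing sequence of sets
$$
E_n=\{M\chi_E>2^{-n}\},\qquad n\ge1.
$$
Thus $E_n$ is the union of the cubes $Q$ with $|E\cap Q|>2^{-n}|Q|$. We first estimate how much of such a cube the earlier sets occupy.

\begin{lemma}\label{density}
If $1\le k\le n$ and $Q$ is a cube with $|E\cap Q|>2^{-n}|Q|$, then
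$$
|E_k\cap Q|>2^{k-n-d}|Q|.
$$
\end{lemma}

\begin{proof}
We may assume that $|E\cap Q|\le2^{-k}|Q|$, since otherwise $Q\subset E_k$. Consider the maximal dyadic subcubes $R$ of $Q$ with $|E\cap R|>2^{-k}|R|$. They are disjoint, they lie in $E_k\cap Q$, and they cover almost all of $E\cap Q$ by the density theorem. Comparing $R$ with its parent gives $|E\cap R|\le2^{d-k}|R|$. Summing over $R$,
\[
2^{-n}|Q|<|E\cap Q|\le2^{d-k}|E_k\cap Q|.\qedhere
\]
\end{proof}

\noindent The next proposition lowers the exponent.

\begin{proposition}\label{gain}
Let $p>1$ and suppose that, for all measurable $f$ and all $t>0$,
\begin{equation}\label{weak}
t^p\,\nu(\{Mf>t\})\le A\,\|f\|_\lo^p.
\end{equation}
Set $B=2^{(d+1)p}A$, fix a positive integer $N$ with $N^{p-1}\ge2B$, and let $q=p-1/N$. Then, for every $E\subset\R^d$ and every $n\ge1$,
\begin{equation}\label{power}
\nu(E_n)\le2A\,2^{nq}\,\nu(E).
\end{equation}
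\end{proposition}

\begin{proof}
Note that $2^{ip}\le2\cdot2^{iq}$ for $1\le i\le N$. Hence, for $n\le N$, \eqref{power} follows from \eqref{weak} with $f=\chi_E$ and $t=2^{-n}$. Let $n>N$, assume \eqref{power} for all smaller indices, and take
$$
f=\sum_{i=1}^N2^{i-1}\chi_{E_{n-i}}.
$$
If $|E\cap Q|>2^{-n}|Q|$, then by Lemma \ref{density} each of the $N$ terms has average greater than $2^{-d-1}$ on $Q$. Therefore
$$
E_n\subset\{Mf>2^{-d-1}N\}.
$$
Since the sets are nested, $\{f>t\}$ equals $E_{n-i}$ for $2^{i-1}-1\le t<2^i-1$, $1\le i\le N$, and is empty for $t\ge2^N-1$. Therefore
$$
\|f\|_\lo^p\le\sum_{i=1}^N2^{ip}\,\nu(E_{n-i})\le2\sum_{i=1}^N2^{iq}\,\nu(E_{n-i}).
$$
Now \eqref{weak} and the induction hypothesis give
$$
\nu(E_n)\le\frac{2B}{N^p}\sum_{i=1}^N2^{iq}\,\nu(E_{n-i})\le\frac{2B}{N^{p-1}}\cdot2A\,2^{nq}\,\nu(E),
$$
and \eqref{power} follows from the choice of $N$.
\end{proof}

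\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). By (i), inequality \eqref{weak} holds for some $A>0$. Let $q\in(0,p)$ be as in Proposition \ref{gain}. Given $S_j\subset Q_j$, put $E=\bigcup_jS_j$ and $\rho=\max_j|Q_j|/|S_j|$, and choose $n\ge1$ with $2^{n-1}\le\rho<2^n$. Every $Q_j$ is contained in $E_n$, so
$$
\nu\Big(\bigcup_jQ_j\Big)\le\nu(E_n)\le2A\,(2\rho)^q\,\nu(E).
$$
This gives \eqref{cond} with $C=2^{p+1}A$.

\medskip

(ii)$\Rightarrow$(iii). For $F\subset\R^d$ and $0<\la<1$, the set $\{M\chi_F>\la\}$ is a union of open cubes $Q$ with $|F\cap Q|>\la|Q|$, and hence of countably many such cubes $Q_j$. Applying \eqref{cond} to the first $J$ of them, with $S_j=F\cap Q_j$, and letting $J$ increase, we get
\begin{equation}\label{restricted}
\nu(\{M\chi_F>\la\})\le C\la^{-q}\,\nu(F).
\end{equation}

Now let $f$ be measurable and $t>0$. For $k\ge1$ put
$$
F_k=\{|f|>2^kt\},\qquad G_k=\{M\chi_{F_k}>2^{-k}k^{-2}\}.
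$$
We have $|f|\le2t+\sum_{k\ge1}2^kt\,\chi_{F_k}$, so $Mf\le2t+t\sum_{k\ge1}k^{-2}<4t$ outside $\bigcup_kG_k$. Consequently,
$$
u(\{Mf>4t\})\le\sum_{k\ge1}u(G_k)\le\sup_{k\ge1}\,2k^2u(G_k).
$$
We apply the continuous increasing function $W$, and then \eqref{doubling} and \eqref{restricted}:
$$
\nu(\{Mf>4t\})\lesssim\sup_{k\ge1}k^{2\gamma}\nu(G_k)\lesssim\sum_{k\ge1}k^{2\gamma+2q}\,2^{kq}\,\nu(\{|f|>2^kt\}).
$$
Integration against $p\,t^{p-1}dt$ yields
$$
\|Mf\|_\lo^p\lesssim\Big(\sum_{k\ge1}k^{2\gamma+2q}\,2^{-k(p-q)}\Big)\|f\|_\lo^p,
$$
and the series converges because $q<p$.

\medskip

(iii)$\Rightarrow$(i). For every $g$, the function $t\mapsto\nu(\{|g|>t\})$ is nonincreasing, so $\|g\|_\loin\le\|g\|_\lo$. Take $g=Mf$.
\end{proof}

\end{document}
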